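\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\g}{\mathbf g}
\newcommand{\D}{\mathbf D}
\newcommand{\R}{\mathbf R}
\newcommand{\MM}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\UU}{\mathcal U}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\Lb}{\underline L}
\newcommand{\lb}{\underline\ell}
\newcommand{\ab}{\underline a}
\newcommand{\chib}{\underline\chi}
\newcommand{\Nd}{\slashed\nabla}
\newcommand{\Ld}{\slashed\Delta}
\newcommand{\Tt}{\widetilde T}
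\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[The spacelike-characteristic Cauchy problem]{A short proof of the bounded $L^2$ curvature theorem for the spacelike-characteristic Cauchy problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Czimek and Graf considered vacuum initial data on a maximal ball $\Si$ and on the outgoing null hypersurface $\HH$ issuing from $\pr\Si$, and proved that bounds at the level of curvature in $L^2$ control the time of existence. We give a shorter proof of their theorem.

Like theirs, it relies on the work of Klainerman, Rodnianski and Szeftel and on Czimek's extension procedure. One linear estimate on the Euclidean ball controls the maximal slices at every order. Higher regularity follows from finite speed of propagation and a classical energy estimate in a thin layer along $\HH$, so that no trilinear estimate for derivatives of the curvature is needed.
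\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Einstein vacuum equations and their Cauchy problem}
We study Lorentzian $4$-manifolds $(\MM,\g)$ with $\mathbf{Ric}=0$. Cauchy data consist of a Riemannian $3$-manifold $(\Si,g)$ and a symmetric $2$-tensor $k$, which become the first and second fundamental forms of $\Si$ in $\MM$. All data in this paper are \emph{maximal}, so the constraint equations read
\[
\tr k=0,\qquad \Div k=0,\qquad \mathrm R_{scal}=|k|^2 .
\]
Smooth data have a unique maximal globally hyperbolic development \cite{CBG}.

\subsection{The bounded $L^2$ curvature theorem}
Christodoulou's proof of weak cosmic censorship for the spherically symmetric scalar field \cite{Chr} depends on a local theory for rough data on null cones. Without symmetry, the basic low regularity result is the theorem of Klainerman, Rodnianski and Szeftel \cite{KRS}. It bounds the time of existence from below in terms of $\norm{\Ric}_{L^2}$, $\norm{\nabla k}_{L^2}$ and the volume radius, where
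\[
r_{vol}(\Si,r):=\inf_{p\in\Si}\ \inf_{0<r'<r}\frac{\vol_g B_g(p,r')}{r'^3}.
\]
Czimek localised it to data on a ball \cite{CzExt,CzLoc}. These results concern spacelike data only.

\subsection{The spacelike-characteristic Cauchy problem}
Here smooth, compatible data are given on a maximal hypersurface $\Si$, diffeomorphic to a closed ball, and on the outgoing null hypersurface $\HH$ issuing from $\pr\Si$. The following result is due to Czimek and Graf \cite{CG}. Its precise form is Theorem \ref{main}.

\begin{theorem}[Main theorem, version 1]
Let $\HH$ be foliated by spheres $(S_v)_{1\le v\le2}$. Assume that the data are $\eps$-close, at the level of curvature in $L^2$, to those of the unit ball and its outgoing light cone in Minkowski space, and that $r_{vol}(\Si,1/2)\ge1/4$ and $\vol_g(\Si)\le8\pi$. If $\eps$ is small, then:
\begin{enumerate}
\item \textbf{$L^2$-regularity.} The development contains a maximal foliation $(\Si_t)_{1\le t\le2}$ with $\Si_1=\Si$ and $\pr\Si_t=S_t$. On each leaf, the spacetime curvature, $k$ and $\nabla k$ are $O(\eps)$ in $L^2$.
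\item \textbf{Propagation of smoothness.} The spacetime is smooth up to $\Si_2$.
\end{enumerate}
\end{theorem}

We keep the continuity argument of \cite{CG} and its central idea: extend the last slice, solve backwards by \cite{KRS}, and use the normal of the resulting foliation as a Bel-Robinson multiplier. The rest is simplified as follows.

\begin{enumerate}
\item In \cite{CG}, the first derivatives of the curvature are bounded by a second trilinear estimate. This requires the higher order Yang-Mills and parametrix analysis of \cite{KRS}, together with further null structure computations. We use only the \emph{statement} of higher regularity in \cite{KRS}. It covers everything except a thin layer along $\HH$, and there a classical energy estimate suffices (Lemma \ref{layer}).
\item In \cite{CG}, each slice receives its own chart by compactness, and $k$ is estimated by finding a sign in boundary integrals, order by order. We replace both steps by Lemma \ref{linear}. The resulting bound on the metric is linear in $\eps$, so the error in the energy identity is simply cubic.
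\item Our charts fit together to spacetime coordinates. The two maximal foliations can then be compared by one application of Morrey's inequality (Lemma \ref{compare}).
\item Cheeger-Gromov theory is used once, on $\Si$. We need only H\"older convergence, which comes from the theory without boundary, so we do not use the boundary theory of \cite{CzBdy}.
\end{enumerate}

\emph{Remarks on earlier work.}
\begin{enumerate}
\item Harmonic coordinates with conformal boundary values, and $H^2$ bounds for them that are linear in $\eps$, are due to Graf \cite{Gr1,Gr2}. He uses Bochner identities and assumes bounds on Sobolev and trace constants. Anderson \cite{An2} showed that the conformal class and the mean curvature are elliptic boundary data for the Ricci equation. The first half of Lemma \ref{linear} is an elementary case of this.
\item Luk \cite{Luk} proved existence in a neighbourhood of a whole null hypersurface, under stronger regularity assumptions than those of Lemma \ref{layer}. Averages of parallel transports were used to build gauges by Tao and Tian \cite{TT}.
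\item Section \ref{initial} follows the compactness and rigidity scheme of \cite{CG}. Doubling appears in the rigidity argument of \cite{CzBdy}.
\end{enumerate}

\section{Geometric setup and main results}
We write $A\les B$ if $A\le CB$ for a universal constant $C$. The closed Euclidean ball of radius $t$ is $B_t$, and $e$ is the Euclidean metric. The spacetime connection and curvature are $\D$ and $\R$.

\subsection{Foliations on $\HH$}
Let $(S_v)_{1\le v\le2}$ be a smooth foliation of $\HH$ by spacelike spheres with $S_1=\pr\Si$, induced metric $\gamma$ and connection $\Nd$. Let $L$ be the geodesic generator of $\HH$ with $\g(L,T)=-1$ on $S_1$, where $T$ is the future unit normal to $\Si$. Put $\Om:=Lv$. Let $\Lb$ be the null normal to $S_v$ with $\g(L,\Lb)=-2$. In an orthonormal frame $(e_A)$ on $S_v$,
\begin{equation}\label{null}
\begin{aligned}
\D_AL&=\chi_{AB}e_B-\zeta_AL,& \D_LL&=0,\\
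\D_A\Lb&=\chib_{AB}e_B+\zeta_A\Lb,& \D_L\Lb&=-2(\zeta+\Nd\log\Om).
\end{aligned}
\end{equation}
A hat denotes the tracefree part, and
\[
a:=\tr\chi-\frac2v,\qquad \ab:=\tr\chib+\frac2v .
\]
The null components of $\R$ are $\alpha,\beta,\rho,\sigma,\underline\beta,\underline\alpha$, as in \cite{CK}.

\subsection{Maximal foliations}\label{maxfol}
Let $t$ be a time function whose level sets $\Si_t$ are maximal balls with $\Si_1=\Si$ and $\pr\Si_t=S_t$. Write $\MM_s:=\bigcup_{1\le t\le s}\Si_t$. Let $T=-n\D t$ be the future unit normal, $k_{ij}=-\g(\D_iT,e_j)$ and $\pi:=\Lie_T\g$. Spacetime tensors are measured with the Riemannian metric $\g+2T\otimes T$. We have (see \cite{CK})
\begin{gather}
\nabla_ik_{jl}-\nabla_jk_{il}=\R_{lTij},\qquad \Ric_{ij}=\R_{iTjT}+k_{il}k^l_j,\qquad \Delta n=n|k|^2,\label{constr}\\
\D_TT=\nabla\log n,\qquad \Lie_{nT}g=-2nk,\qquad \Lie_{nT}k_{ij}=-\nabla_i\nabla_jn+n(\R_{iTjT}-k_{il}k^l_j).\label{evol}
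\end{gather}

Let $N$ be the outward unit normal and $\Theta$ the second fundamental form of $S_t\subset\Si_t$. Define $w$ on $\HH$ by $L=e^{-w}(T+N)$. Then $\Lb=e^w(T-N)$, and $w=0$ on $S_1$. Inserting $T=\frac12(e^wL+e^{-w}\Lb)$ and $N=\frac12(e^wL-e^{-w}\Lb)$ into \eqref{null}, and using $\tr k=0$ and $Lt=\Om$, we obtain as in \cite{CG}
\begin{equation}\label{bdry}
\begin{aligned}
\tr\Theta&=\tfrac2t\cosh w+\tfrac12(e^wa-e^{-w}\ab),& k_{NA}&=\zeta_A-\Nd_Aw,\\
k_{NN}&=\tfrac2t\sinh w+\tfrac12(e^wa+e^{-w}\ab),& n&=e^{-w}\Om^{-1}.
\end{aligned}
\end{equation}
Put $L':=\Om^{-1}L=n(T+N)$. Differentiating $e^{-w}=-\g(L,T)$ along $L'$ gives
\begin{equation}\label{Lw}
L'w=Nn-nk_{NN}.
\end{equation}

\subsection{Initial data norms}
Let $\norm F_{H^{1/2}(S_v)}:=\norm{(1-\Ld)^{1/4}F}_{L^2(S_v)}$. The low regularity norm is
\begin{align*}
K_0:={}&\norm{\Ric,k,\nabla k}_{L^2(\Si)}+\norm{\alpha,\beta,\rho,\sigma,\underline\beta}_{L^2(\HH)}+\norm{a,\ab,\Om-1}_{L^\infty(\HH)}\\
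&+\sup_v\Big(\norm{\Nd a,\Nd\ab}_{L^2(S_v)}+\norm{\widehat\chi,\widehat{\chib}}_{L^4(S_v)}+\norm{\zeta,\Nd\Om}_{H^{1/2}(S_v)}\Big).
\end{align*}
For $m\ge1$ we set
\[
K_m:=\sum_{j\le m}\norm{\D^j\R}_{L^\infty(\Si\cup\HH)}+\sum_{j\le m+1}\norm{\Nd^j(\chi,\chib,\zeta)}_{L^\infty(\HH)}+\sum_{i+j\le m+2}\norm{\Nd^iL^j\Om}_{L^\infty(\HH)},
\]
where on $\HH$ the tensors $\D^j\R$ are measured in the frame $(L,\Lb,e_A)$.

\subsection{Main result}
\begin{theorem}[Main theorem, version 2]\label{main}
There is a universal $\eps_0>0$ with the following property. Consider smooth spacelike-characteristic data with
\[
K_0\le\eps\le\eps_0,\qquad r_{vol}(\Si,1/2)\ge1/4,\qquad \vol_g(\Si)\le8\pi .
\]
\begin{enumerate}
\item \textbf{$L^2$-regularity.} The maximal development $\MM$ contains a foliation $(\Si_t)_{1\le t\le2}$ as in Section \ref{maxfol}. There are charts $x:\Si_t\to B_t$ such that, for $1\le t\le2$,
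\[
\norm{\R,\Ric,k,\nabla k,\D_Tk,\nabla n,\nabla^2n}_{L^2(\Si_t)}+\norm{n-1}_{L^\infty(\Si_t)}+\norm{g-e}_{H^2(B_t)}\les\eps .
\]
In particular, $1/8\le r_{vol}(\Si_t,1/2)\le16$ and $\pi/2\le\vol_g(\Si_t)\le32\pi$.
\item \textbf{Propagation of smoothness.} The spacetime and the foliation are smooth up to $\Si_2$. For $m\ge1$ and $1\le t\le2$,
\begin{equation}\label{high}
\sum_{j\le m}\norm{\D^j\R}_{L^2(\Si_t)}+\sum_{j\le m+1}\norm{\D^j\pi}_{L^2(\Si_t)}+\norm{g-e}_{H^{m+2}(B_t)}\le C(m,K_m).
\end{equation}
\end{enumerate}
\end{theorem}

\emph{Remarks.} We compare with version 2 of the main theorem in the arXiv text of \cite{CG}.
\begin{enumerate}
\item The norms used there control $K_0$ and $K_m$. It is also assumed there that $(S_v)$ is the canonical foliation, that the $S_v$ are weakly regular, and that $r_{vol}\le8$ and $\vol_g(\Si)\ge2\pi$. We need none of this. The last condition should in any case be dropped, since $\vol_g(\Si)$ turns out to be close to $4\pi/3$.
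\item The bounds on $g-e$ say that $\Si_t$, rescaled to unit radius, is a weakly regular ball in the sense of \cite{CG}, with constant $O(\eps)$. The constants in the $H^{m+2}$ bound must depend on the data on $\HH$, as a flat domain with a slightly oscillating boundary shows.
\end{enumerate}

\subsection{Proof of the main theorem}
We first fix the gauge. Let $\psi_1:S_1\to\mathbb S^2$ be a conformal diffeomorphism, chosen in Step 1. Mark the three generators of $\HH$ that start at the preimages of the three coordinate unit vectors. Let $\psi_v:S_v\to\mathbb S^2$ be the conformal diffeomorphism with the same orientation and the same values on the marked generators. The resulting map $\psi:\HH\to\mathbb S^2$ is smooth \cite{ES}. Define $x:\Si_t\to\mathbb R^3$ by
\[
\Delta x=0\ \text{ on }\Si_t,\qquad x=t\psi\ \text{ on }S_t .
\]
When $x$ is a diffeomorphism onto $B_t$, we put $h:=g-e$ and
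\[
\NN_m(t):=\norm h_{H^{m+2}}+\norm k_{H^{m+1}}+\norm w_{H^{m+3/2}(\pr B_t)}.
\]
From now on, Sobolev norms are Euclidean norms of components in the frame $(T,\pr_i)$.

Let $M\ge1$ be a constant. We call $t^*\in[1,2]$ \emph{admissible} if $\MM$ contains a smooth region $\MM_{t^*}$ as in Section \ref{maxfol} and, for all $t\le t^*$, the map $x:\Si_t\to B_t$ is a diffeomorphism and $\NN_0(t)\le M\eps$. Throughout, $\eps$ is small depending on $M$.

\medskip
\textbf{Step 1.} \emph{The initial slice} (Section \ref{initial}).
\begin{proposition}\label{Pinit}
One can choose $\psi_1$ such that $\int_{S_1}\psi_1\,d\mu_\gamma=0$, the map $x:\Si\to B_1$ is a diffeomorphism, and $\NN_0(1)+\norm\R_{L^2(\Si)}\les\eps$.
\end{proposition}

\textbf{Step 2.} \emph{Improvement of the bootstrap assumption} (Section \ref{low}).
\begin{proposition}\label{Plow}
If $t^*$ is admissible, then for $t\le t^*$,
\[
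\NN_0(t)+\norm\R_{L^2(\Si_t)}+\norm{n-1}_{H^2}\les\eps+(M\eps)^{3/2}.
\]
\end{proposition}
We fix a universal $M$ so large that, for small $\eps$, these two propositions give $\NN_0\le M\eps/2$.

\medskip
\textbf{Step 3.} \emph{Higher regularity} (Section \ref{higher}).
\begin{proposition}\label{Phigh}
If $t^*$ is admissible, then \eqref{high} holds for $t\le t^*$. Moreover, $\NN_m$ and $\norm{(nT)^jn}_{H^{m+2-j}}$, $j\le m+1$, are bounded by $C(m,K_m)$.
\end{proposition}

\textbf{Step 4.} \emph{Continuation} (Section \ref{local}).
\begin{proposition}\label{Pcont}
If $t^*<2$ is admissible, the foliation extends smoothly and uniquely a little beyond $t^*$. If $t^*>1$ and every $t<t^*$ is admissible, then so is $t^*$.
\end{proposition}

Since $x$ depends smoothly on $t$, the set of admissible times is nonempty, open and closed in $[1,2]$. Hence $2$ is admissible. Part (1) of Theorem \ref{main} follows from Proposition \ref{Plow}, \eqref{constr}, \eqref{evol} and the embedding $H^2\subset L^\infty$. Part (2) is Proposition \ref{Phigh}. \qed

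\subsection{Organisation of the paper}
Section \ref{calc} contains the linear estimate and the results we quote. Sections \ref{low}, \ref{higher}, \ref{local} and \ref{initial} prove Propositions \ref{Plow}, \ref{Phigh}, \ref{Pcont} and \ref{Pinit}, respectively.

\section{Calculus inequalities and prerequisite results}\label{calc}

\subsection{Calculus on the ball}
On $B_t$ (with $d=3$) and on $\pr B_t$ (with $d=2$) we use the product rule
\begin{equation}\label{prod}
H^{s_1}\cdot H^{s_2}\subset H^s\qquad\text{if } s\le\min(s_1,s_2),\quad s_1+s_2\ge0,\quad s_1+s_2-s>d/2 .
\end{equation}
Let $g=e+h$ be given in harmonic coordinates, with $\norm h_{H^2}$ small. For integers $-1\le s\le m$ we have the Dirichlet estimate
\begin{equation}\label{dir}
\norm f_{H^{s+2}}\le C\big(\norm{\Delta f}_{H^s}+\norm f_{H^{s+3/2}(\pr B_t)}\big).
\end{equation}
Here $C$ is universal for $m\le1$, and otherwise depends on $m$ and $\norm h_{H^{m+1}}$.

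\subsection{A linear estimate on the Euclidean ball}
In this subsection all operations are Euclidean, $1\le t\le2$, and $\om=x/|x|$. Let $h,k$ be symmetric $2$-tensors on $B_t$ and let $w$ be a function on $\pr B_t$. Let $\Ric'$ and $\theta'$ be the linearisations at $e$ of the Ricci tensor and of the mean curvature of $\pr B_t$. Let $h^\top$ be the restriction of $h$ to $\pr B_t$. Define
\begin{align*}
\PP_1h&:=\Big(\Ric'h,\ \ \Div h-\tfrac12d\tr h,\ \ \widehat{h^\top},\ \ \theta'h,\ \ \int_{\pr B_t}(\tr h^\top)\,\om\Big),\\
\PP_2(k,w)&:=\Big(\pr_ik_{jl}-\pr_jk_{il},\ \ \tr k,\ \ k_{\om\om}-\tfrac2tw,\ \ k_{\om A}+\Nd_Aw\Big).
\end{align*}
We measure $\PP_1h$ in $L^2\times H^1\times H^{3/2}(\pr B_t)\times H^{1/2}(\pr B_t)\times\mathbb R^3$, and $\PP_2(k,w)$ in $L^2\times H^1\times H^{1/2}(\pr B_t)\times H^{1/2}(\pr B_t)$.

\begin{lemma}\label{linear}
We have $\norm h_{H^2}\les\norm{\PP_1h}$ and $\norm k_{H^1}+\norm w_{H^{3/2}}\les\norm{\PP_2(k,w)}$.
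\end{lemma}

\begin{proof}
By scaling, let $t=1$. We use two facts. The first is the Poincar\'e lemma: every $1$-form $Y$ on the ball equals $df+Y'$ with $\norm{Y'}_{H^{s+1}}\les\norm{dY}_{H^s}$, see \cite{CM}. The second is that the kernel of $\Ld+2$ on $\mathbb S^2$ consists of the linear functions. We write $O_s$ for a term whose $H^s$ norm is bounded by the right-hand side of the estimate being proved.

\emph{The estimate for $(k,w)$.} The Poincar\'e lemma gives $k_{il}=\pr_iY_l+O_1$. As $k$ is symmetric, $dY=O_1$, and so $k=\pr^2\varphi+O_1$. Since $\PP_2$ is bounded on $H^1\times H^{3/2}$, we may assume that $k=\pr^2\varphi$. Put $f:=w+\pr_r\varphi-\varphi$ on the sphere. Then
\[
\tr k=\Delta\varphi,\qquad k_{\om A}+\Nd_Aw=\Nd_Af,\qquad k_{\om\om}-2w=\tr k-2f-(\Ld+2)\varphi .
\]
Add an affine function to $\varphi$ so that $f$ has mean zero and $\varphi|_{\mathbb S^2}$ is orthogonal to the linear functions. The second identity gives $f=O_{3/2}$. The third gives $\varphi|_{\mathbb S^2}=O_{5/2}$, and then the first gives $\varphi=O_3$. This bounds $k$ and $w$.

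\emph{The estimate for $h$.} Put $\Gamma_{ijl}:=\pr_jh_{il}-\pr_lh_{ij}$. Up to a factor, the exterior derivative of $\Gamma_{ijl}dx^i$ is the linearised Riemann tensor, which in dimension $3$ is determined by $\Ric'h$. So $\Gamma_{ijl}=\pr_ir_{jl}+O_1$ with $r$ antisymmetric. The cyclic sum of $\Gamma_{ijl}$ vanishes, and therefore $d\big((h_{jl}+r_{jl})dx^j\big)=O_1$. Thus $h_{jl}+r_{jl}=2\pr_jV_l+O_2$. Symmetrising, $h=\Lie_Ve+O_2$, and we may assume that $h=\Lie_Ve$. On the sphere write $V=V^\top+f\om$. Then
\[
\Div h-\tfrac12d\tr h=\Delta V,\qquad \theta'h=-(\Ld+2)f,\qquad h^\top=\Lie_{V^\top}e^\top+2fe^\top .
\]
Add a Euclidean Killing field to $V$ so that $f$ is orthogonal to the linear functions and $V^\top$ is orthogonal to the rotations. The second identity gives $f=O_{5/2}$. Next, $\widehat{h^\top}$ is the conformal Killing operator applied to $V^\top$. This operator is elliptic, and its kernel is spanned by the rotations and the fields $\Nd\om^i$. The components of $V^\top$ along the latter are controlled by $\int(\tr h^\top)\om^i=-2\int V^\top\cdot\Nd\om^i$. Hence $V^\top=O_{5/2}$, and the first identity gives $V=O_3$.
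\end{proof}

\subsection{Energy identities}
The Bel-Robinson tensor $Q$ of $\R$ is symmetric, divergence free, and nonnegative on future causal vectors. Moreover $Q_{TTTT}\sim|\R|^2$ and, for $T_0:=\frac12(L+\Lb)$,
\[
Q_{T_0T_0T_0L}\sim|\alpha|^2+|\beta|^2+\rho^2+\sigma^2+|\underline\beta|^2,
\]
see \cite{CK}. For derivatives of $\R$ we use the wave equation
\begin{equation}\label{wave}
\Box\D^{m-1}\R=\sum_{i+j=m-1}\D^i\R*\D^j\R,
\end{equation}
which follows from the Bianchi identities. Let $W$ be a tensor and $Z$ a future unit timelike field. Using $\g+2Z\otimes Z$ for norms and for the inner product $\langle\cdot,\cdot\rangle$, set
\[
J_\mu:=\langle\D_\mu W,\D_ZW\rangle-\tfrac12Z_\mu\langle\D^\lambda W,\D_\lambda W\rangle .
\]
Then $J$ is nonnegative on future causal vectors, $J(Z)=\frac12|\D W|^2$, and
\begin{equation}\label{div}
|\D^\mu J_\mu|\le C|\D Z||\D W|^2+C\big(|\Box W|+|\R||W|\big)|\D W| .
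\end{equation}

\subsection{The extension procedure and the bounded $L^2$ curvature theorem}
The following combines \cite{CzExt} with \cite{KRS}, after a rescaling and in both time directions. The bounds on the lapse are from \cite{Sz}. For the combination, see \cite[Section 3]{CzLoc}.

\begin{theorem}[\cite{CzExt,KRS,Sz}]\label{KRS}
Let $(g,k)$ be smooth maximal data on $B_s$, $1\le s\le2$, with $\norm{g-e}_{H^2}+\norm k_{H^1}\le\eta$ and $\eta$ small. They extend to asymptotically flat maximal data on $\mathbb R^3$. The development of the extension contains a smooth slab $\widetilde\MM=\{|\tilde t|\le2\}$ foliated by maximal Cauchy hypersurfaces, with the data at $\tilde t=0$. With tildes and norms referring to this foliation,
\begin{gather}
\norm\R_{L^\infty L^2}+\norm{\tilde k}_{L^\infty L^6}+\norm{\tilde n-1}_{L^\infty}+\norm{\widetilde\nabla\tilde n}_{L^\infty}\les\eta,\label{KRS0}\\
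\norm{\D\R}_{L^\infty L^2}\les\norm{g-e}_{H^3(B_s)}+\norm k_{H^2(B_s)},\label{KRS1}\\
\int_{\widetilde\MM}\big|Q_{ij\Tt\Tt}\,\tilde k^{ij}\big|\les\eta^3 .\label{tri}
\end{gather}
\end{theorem}

Estimate \eqref{tri} is the trilinear estimate of \cite[Section 11]{KRS}. It is displayed there with the absolute value outside the integral. Like \cite{CG}, we need it on subregions, so we recall why the form \eqref{tri} holds. The following facts are proved in \cite{KRS}; see also Lemma 2.20, Theorem 2.30 and Section 2.8 of \cite{KRSo}.
\begin{itemize}
\item In a suitable orthonormal frame, $\tilde k_{ij}=(\operatorname{curl}B_i)_j+E_{ij}$ with $\norm E_{L^2L^\infty}\les\eta$.
\item The components of $B$ are superpositions $\int F_\lambda(u_\lambda)\,d\mu(\lambda)$ of plane waves, each restricted to a time interval. The $u_\lambda$ are optical functions with $|\widetilde\nabla u_\lambda|\sim1$, and $\int\norm{F_\lambda'}_{L^2(\mathbb R)}d\mu\les\eta$.
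\item On each level set of $u_\lambda$, the contraction $\R\cdot\widetilde L$ with the normalised generator is $O(\eta)$ in $L^2$.
\end{itemize}
The term $E$ contributes $O(\eta^3)$ to \eqref{tri}. The curl of a plane wave is orthogonal to $\Tt$ and $\widetilde L$. For a unit vector $X$ with this property, $|Q(\cdot,X,\Tt,\Tt)|\les|\R||\R\cdot\widetilde L|$, because $|\underline\alpha|^2$ enters $Q$ only through a multiple of $\widetilde L^{\otimes4}$. Apply the Cauchy-Schwarz inequality on the level sets of $u_\lambda$ and then in $u_\lambda$. This gives
\[
\int_{\widetilde\MM}|F_\lambda'(u_\lambda)|\,|\R|\,|\R\cdot\widetilde L|\les\eta^2\norm{F_\lambda'}_{L^2},
\]
and integration in $\lambda$ yields \eqref{tri}.

\section{Low regularity estimates}\label{low}
In this section we prove Proposition \ref{Plow}. Let $t^*$ be admissible and put $\eta:=M\eps$.

\subsection{The spheres $S_t$}
On $S_t=\pr B_t$ we have $\gamma=e^{2\phi}e^\top$ with $\norm\phi_{H^{3/2}}\les\eta$. In particular $\phi$ is small in $W^{1,4}$. So the $L^2$ and $H^1$ norms of $1$-forms defined by $\gamma$ are equivalent to the round ones, and by interpolation so are the $H^{1/2}$ norms. Therefore
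\begin{equation}\label{data0}
\norm{a,\ab,\zeta}_{H^{1/2}(\pr B_t)}+\norm{\Om-1}_{H^{3/2}(\pr B_t)}\les\eps .
\end{equation}

Let $b:=L'\psi$, a vectorfield on $\mathbb S^2$ depending on $t$. In the coordinates $(t,\psi)$ on $\HH$ we have $L'=\pr_t+b$. The tracefree part of $\Lie_{L'}\gamma=2\Om^{-1}\chi$ says that the conformal Killing operator applied to $b$ has pointwise norm $2\Om^{-1}|\widehat\chi|$. The field $b$ vanishes at three fixed points, and no nonzero conformal Killing field does. The $L^4$ elliptic estimate thus gives
\begin{equation}\label{b}
\norm b_{L^\infty}\les\norm b_{W^{1,4}}\les\eps .
\end{equation}
The centre of mass $c(t):=t^{-2}\int_{S_t}\psi\,d\mu_\gamma$ satisfies $c(1)=0$ and
\[
c'(t)=t^{-2}\int_{S_t}\Big(b+\big(\Om^{-1}\tr\chi-\tfrac2t\big)\psi\Big)d\mu_\gamma .
\]
Hence $|c(t)|\les\eps$.

\subsection{Elliptic estimates on $\Si_t$}
We write $*$ for products whose coefficients are smooth functions of $x$ and $h$. By \eqref{constr}, \eqref{bdry} and the gauge conditions,
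\begin{equation}\label{system}
\begin{aligned}
\PP_1h&=\big(\Ric+h*\pr^2h+\pr h*\pr h,\ \ h*\pr h,\ \ 0,\ \ \tr\Theta-\tfrac2t+h*\pr h+h*h,\ \ 2t^2c\big),\\
\PP_2(k,w)&=\big(\R_{lTij}+\pr h*k,\ \ h*k,\ \ k_{NN}-\tfrac2tw+h*k,\ \ \zeta+h*k\big).
\end{aligned}
\end{equation}
Substitute $\Ric$ from \eqref{constr}, and $\tr\Theta$ and $k_{NN}$ from \eqref{bdry}. With $U:=(h,k,w)$ and $\PP:=(\PP_1,\PP_2)$, the system becomes
\begin{equation}\label{abstract}
\PP U=\mathcal F(\R,a,\ab,\zeta,c)+\mathcal Q(U,a,\ab).
\end{equation}
Here $\mathcal F$ is linear, and $\mathcal Q$ vanishes to second order at the origin. By \eqref{prod} and the trace theorem, $\mathcal Q$ is a smooth map from a neighbourhood of the origin in $(H^2\times H^1\times H^{3/2})\times H^{1/2}\times H^{1/2}$ to the target space of $\PP$. We apply Lemma \ref{linear} and \eqref{data0}, and absorb $\mathcal Q$. This gives
\begin{equation}\label{N0}
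\NN_0(t)\les\norm\R_{L^2(\Si_t)}+\eps .
\end{equation}
The lapse solves $\Delta n=n|k|^2$ with boundary value $e^{-w}\Om^{-1}$. The maximum principle gives $n\le2$, and then \eqref{dir} gives
\begin{equation}\label{n0}
\norm{n-1}_{H^2}\les\NN_0(t)+\eps\les\eta .
\end{equation}

\subsection{Spacetime coordinates}
Put $y:=nT(x)$. By \eqref{evol} and $\Div k=\tr k=0$, every function $f$ satisfies
\begin{equation}\label{comm}
nT(\Delta f)=\Delta(nTf)+2nk\cdot\nabla^2f+2k(\nabla n,\nabla f).
\end{equation}
Since $nT=L'-nN$ on $\HH$, it follows that
\begin{equation}\label{shift}
\Delta y=-2nk\cdot\nabla^2x-2k(\nabla n,\nabla x)\ \text{ on }\Si_t,\qquad y=\om+tb-nN(x)\ \text{ on }S_t .
\end{equation}
The source is $O(\eta^2)$ in $L^2$. The boundary value is $O(\eta)$ in $L^\infty$, by \eqref{b}, \eqref{n0} and $N(x)=\om+O(|h|)$. By \eqref{dir} and the maximum principle, $|y|\les\eta$. Thus $(t,x)$ identifies $\MM_{t^*}$ with $\{1\le t\le t^*,\ |x|\le t\}$, and
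\begin{equation}\label{mink}
\g=-n^2dt^2+g_{ij}(dx^i-y^idt)(dx^j-y^jdt)=-dt^2+dx^2+O(\eta)\quad\text{in }L^\infty .
\end{equation}

\subsection{The background foliation}
For $s\le t^*$, apply Theorem \ref{KRS} to the data on $\Si_s$. Define the truncated cone
\[
\mathcal C_s:=\big\{s\le t\le\min(s+\tfrac14,t^*),\ \ |x|\le s-2(t-s)\big\}.
\]

\begin{lemma}\label{compare}
Each of the regions $\mathcal D=\MM_s$ and $\mathcal D=\mathcal C_s$ embeds isometrically in $\widetilde\MM$, and $-\g(T,\Tt)\le2$ on $\mathcal D$.
\end{lemma}

\begin{proof}
A causal curve that starts in $\mathcal D$ and runs towards $\Si_s$ stays in $\mathcal D$ until it meets $\Si_s$. For $\MM_s$ this holds because $\HH$ is a past boundary, and for $\mathcal C_s$ it follows from \eqref{mink}. By uniqueness for the Cauchy problem, the interior of $\mathcal D$ embeds in the development of the extended data.

Let $p\in\mathcal D\cap\widetilde\MM$. The integral curve of $\Tt$ from $p$ to $\Si_s$ lies in $\mathcal D$ and has length at least $|\tilde t(p)|\inf\tilde n$. Timelike curves in $\mathcal D$ have length at most $\sup n$. Hence $|\tilde t(p)|<3/2$, and by connectedness the whole interior of $\mathcal D$ lies in $\widetilde\MM$.

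Define $\vartheta\ge0$ by $\cosh\vartheta=-\g(T,\Tt)$. This is the distance from $T$ to $\Tt$ in the unit hyperboloid. Let $|\cdot|_\sim$ be the norm defined by $\Tt$. Since $|X|_\sim\le e^\vartheta|X|$ for vectors $X$, we have $|d\vartheta|\le|\D T|+e^\vartheta|\D\Tt|_\sim$. Therefore
\[
|d(e^{-\vartheta})|\le|\D T|+|\D\Tt|_\sim .
\]
By \eqref{n0} and \eqref{KRS0}, both terms on the right are $O(\eta)$ in $L^6(\mathcal D)$, a norm that does not depend on the foliation. The function $1-e^{-\vartheta}$ vanishes on $\Si_s$. Prolong the coordinate cone $\mathcal D$ by one unit of time across $t=s$, and extend this function by zero. The new domain is convex, with bounded diameter and with inradius bounded below. Morrey's inequality in dimension $4<6$ gives $1-e^{-\vartheta}\les\eta$.

In particular the embedding is Lipschitz. Being an isometry between smooth metrics, it extends smoothly to the boundary of $\mathcal D$.
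\end{proof}

\subsection{Energy estimate for the curvature}
Integrate the divergence of $Q(\cdot,\Tt,\Tt,\Tt)$ over $\MM_s$. By \eqref{tri} and \eqref{KRS0}, the bulk term is bounded by
\[
C\int_{\widetilde\MM}\big|Q_{ij\Tt\Tt}\tilde k^{ij}\big|+C\norm{\widetilde\nabla\tilde n}_{L^\infty}\norm\R^2_{L^2(\widetilde\MM)}\les\eta^3 .
\]
On $\Si_s$ we have $\Tt=T$. By Lemma \ref{compare} and $|w|\le1$, there is a universal $C$ such that $CT-\Tt$ is future causal on $\Si$ and $CT_0-\Tt$ is future causal on $\HH$. The positivity of $Q$ and Proposition \ref{Pinit} then give
\[
\norm\R^2_{L^2(\Si_s)}\les\int_\Si Q_{TTTT}+\int_\HH Q_{T_0T_0T_0L}+\eta^3\les\eps^2+\eta^3 .
\]
Together with \eqref{N0} and \eqref{n0}, this proves Proposition \ref{Plow}. \qed

\section{Higher regularity estimates}\label{higher}
In this section we prove Proposition \ref{Phigh}. We now have $\NN_0\les\eps$, and $\eps$ will not be decreased depending on $m$ or $K_m$. Put
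\[
X_m(t):=\sum_{j\le m}\norm{\D^j\R}_{L^2(\Si_t)},\qquad \Gamma:=(\pr h,k).
\]
The connection coefficients of the frame $(T,\pr_i)$ in directions tangent to $\Si_t$ are of the form $\Gamma$.

\subsection{Elliptic estimates on $\Si_t$}
\begin{lemma}\label{elliptic}
For $m\ge1$ there is a constant $C$, depending only on $m$, $K_m$ and an upper bound for $\NN_{m-1}(t)$, such that
\[
\NN_m(t)+\norm n_{H^{m+2}}+\sum_{j\le m}\norm{\D^j\R}_{H^{m-j}}\le C(1+X_m(t)).
\]
\end{lemma}

\begin{proof}
We have $\norm\Gamma_{H^m}\le C$. By \eqref{prod},
\begin{equation}\label{Gam}
\norm{\Gamma*f}_{H^s}\le C\norm f_{H^{s+3/4}}\qquad(0\le s\le m).
\end{equation}

\emph{Curvature.} In components, $\pr(\D^j\R)=\D^{j+1}\R+\Gamma*\D^j\R$. By \eqref{Gam}, interpolation and downward induction on $j$, we get $\norm{\D^j\R}_{H^{m-j}}\le CX_m$.

\emph{Boundary data.} The Gauss curvature of $S_t$ is $-\rho+\frac12\widehat\chi\cdot\widehat\chib-\frac14\tr\chi\tr\chib$. By \eqref{null}, its covariant derivatives up to order $m$ are bounded by $C$. Liouville's equation for the bounded function $\phi$ then bounds $\phi$ in $W^{m+2,4}$. So the covariant bounds in $K_m$ give
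\begin{equation}\label{datam}
\norm{a,\ab,\zeta}_{H^{m+1}(\pr B_t)}+\sum_{j\le m+2}\norm{L^j\Om}_{H^{m+2-j}(\pr B_t)}\le C .
\end{equation}

\emph{Tangential derivatives.} Equation \eqref{abstract} is equivariant under rotations. Apply to it a product $\Lie^m$ of $m$ Lie derivatives along rotation fields. The only terms in which all $m$ derivatives fall on one copy of $U$ are $\PP\Lie^mU$ and $(\pr_U\mathcal Q)\Lie^mU$. The operator $\pr_U\mathcal Q$ has norm $\les\eps$, independently of $m$, so Lemma \ref{linear} absorbs the second term. All other terms are bounded by $C(1+\norm\R_{H^m})$. Taking traces, we obtain
\[
\norm{h,w}_{H^{m+3/2}(\pr B_t)}+\norm k_{H^{m+1/2}(\pr B_t)}\le C(1+X_m).
\]

\emph{All derivatives.} Use the Ricci equation in harmonic coordinates and the divergence of the Codazzi equation. The components of $h$ and $k$ satisfy
\[
\Delta h_{ij}=-2\R_{iTjT}+\Gamma*\Gamma,\qquad \Delta k_{ij}=\pr\R+\Gamma*(\R+\pr\Gamma+\Gamma*\Gamma),
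\]
the second equation being schematic. By \eqref{Gam} and interpolation, the right-hand sides are bounded by $C(X_m+\NN_m^{3/4})$ in $H^m$ and $H^{m-1}$, respectively. Now \eqref{dir} and Young's inequality give $\NN_m\le C(1+X_m)$.

Finally, apply \eqref{dir} to the lapse equation. By induction on $m$, we get $\norm n_{H^{m+2}}\le C(1+\NN_m)$.
\end{proof}

\subsection{A layer along $\HH$}
The next lemma uses only classical tools. We cannot take $T$ as multiplier in its proof, because $\D T$ near $\HH$ depends on the curvature of the whole slice. We build a multiplier from the data on $\HH$ instead.

\begin{lemma}\label{layer}
There are $\delta_1>0$ and $C$, depending only on $K_1$, such that for $t\le t^*$,
\[
\norm{\D\R}_{L^2(\Si_t\cap\{t-|x|\le\delta_1\})}\le C .
\]
\end{lemma}

\begin{proof}
Constants $C$ depend only on $K_1$. Constants $C_A$ may also depend on the number $A$ introduced below.

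\emph{Step 1. Construction.} Near $\HH$ we use the coordinates $t$, $z:=t-|x|\in[0,\frac12]$ and $\om=x/|x|$. For $\xi\in\mathbb R^3$ with $|\xi|\le1$, let $e^{z\xi}$ be the rotation about $\xi$ by the angle $z|\xi|$. A \emph{$\xi$-ray} is a curve $z\mapsto(t,z,e^{z\xi}\om_0)$. Each point $p$ lies on one $\xi$-ray, which starts at a point $p_\xi\in S_t$. Let $P_\xi(p)$ be the matrix, in the frame $(T,\pr_i)$, of parallel transport from $p_\xi$ to $p$ along this ray. Writing $\langle\cdot\rangle$ for the average over $\xi$, define
\[
\ell(p):=\big\langle P_\xi(p)L(p_\xi)\big\rangle,\qquad \lb(p):=\big\langle P_\xi(p)\Lb(p_\xi)\big\rangle .
\]
Define an approximate optical function $u$ by
\[
\pr_zu=-\g(\ell,\pr_z),\qquad u=0\ \text{ on }\HH .
\]

Let $\UU=\UU_\delta$ be the set of points $p$ such that $u\le\delta e^{-\Lambda t}$ on the whole $0$-ray from $p_0$ to $p$. Put $U_t:=\UU\cap\Si_t$. We argue by continuity in $\delta\in(0,\delta_0]$, under the assumption
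\begin{equation}\label{BA}
|P_\xi-I|\le\kappa\ \text{ for all }\xi,\qquad |\D\ell|+|\D\lb|\le A\qquad\text{on }\UU .
\end{equation}
Here $\kappa$ is a small universal constant and $\eps\le\kappa$. The numbers $A$, $\Lambda$ and $\delta_0$ are chosen in this order, depending only on $K_1$.

\emph{Step 2. The shape of the layer.} By \eqref{BA} and \eqref{mink}, $\ell=T+\pr_r+O(\kappa+z)$ and $\lb=T-\pr_r+O(\kappa+z)$. Hence $z/2\le u\le2z$, and $z\le2\delta$ on $\UU$.

The $1$-form $du+\ell^\flat$ annihilates $\pr_z$. It also vanishes on $\HH$, since $L^\flat$ annihilates $T\HH$. Its Lie derivative along $\pr_z$ is $d\ell^\flat(\pr_z,\cdot)$. The function $\g(\ell,\ell)$ vanishes on $\HH$ as well. Integrating in $z$, we obtain
\[
|du+\ell^\flat|+|\g(\ell,\ell)|\le CAu .
\]
For $\delta_0$ small it follows that $du=dz+O(\kappa)$. So $U_t=\{0\le z\le z_t(\om)\}$ for a smooth function $z_t$ of small slope. Moreover $u$ increases along rays, so every ray ending in $U_t$ lies in $U_t$.

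The inner boundary $\{u=\delta e^{-\Lambda t}\}$ has conormal $du+\Lambda u\,dt$. We have $\g^{-1}(du,du)\le CAu$, $\g^{-1}(du,dt)\le-\frac12$ and $\g^{-1}(dt,dt)<0$. So the squared length of the conormal is at most $(CA-\Lambda)u$. We fix $\Lambda>CA$. The inner boundary is then spacelike, and $\UU$ lies on its past side.

A function $f$ on $U_t$ that vanishes at $z=0$ can be reflected evenly across $z=z_t$ and extended by zero. The Sobolev and Morrey inequalities on $\mathbb R^3$ give
\begin{equation}\label{thin}
\norm f_{L^6(U_t)}\les\norm{\pr f}_{L^2(U_t)},\qquad \norm f_{L^\infty(U_t)}\les\delta^{1/4}\norm{\pr f}_{L^4(U_t)} .
\end{equation}

\emph{Step 3. The energy estimate.} Put
\[
Y(t):=\norm{\D\R}_{L^2(U_t)},\qquad F_t(\om):=\sup_{0\le z\le z_t(\om)}|\R|(t,z,\om).
\]
Let $f:=(|\R|-\sup_\HH|\R|)_+$. Then $|\pr f|\les|\D\R|+|k||\R|$, and $\norm k_{L^3}\les\eps$. By \eqref{thin} and absorption, $\norm{\pr f}_{L^2(U_t)}\le C(1+Y)$. Since $\sup_zf^4\le4\int f^3|\pr_zf|\,dz$, a second use of \eqref{thin} gives
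\begin{equation}\label{F}
\norm{F_t}_{L^4(\mathbb S^2)}\le C(1+Y),\qquad\text{and so}\qquad \norm\R^2_{L^4(U_t)}\le C\delta^{1/2}(1+Y)^2 .
\end{equation}
Let $Z$ be the unit vectorfield in the direction of $\ell+\lb$. It is close to $T$, and $|\D Z|\le CA$. Integrate \eqref{div} with $W=\R$ over the part of $\UU$ below $\Si_t$. The fluxes through $\Si$ and $\HH$ are at most $C$, and the inner boundary has the good sign. By \eqref{wave} and \eqref{F},
\[
Y(t)^2\le C+C\int_1^t\big(AY^2+\delta^{1/2}(1+Y)^3\big)\,dt' .
\]
For $\delta_0$ small depending on $A$, this implies $Y\le C_A$. Hence also $\norm{F_t}_{L^4}\le C_A$.

\emph{Step 4. Improvement of \eqref{BA}.} Let $V$ be the tangent field of the $\xi$-rays, and let $E$ be a vectorfield that is parallel along them. If $X$ is a coordinate field of the system $(t,z,\om_0)$, then $[V,X]=0$, and so $\D_V\D_XE=\R(V,X)E$. By \eqref{BA}, parallel transport along rays in $\UU$ is bounded. Therefore, at $p=(t,z,\om)\in\UU$,
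\begin{equation}\label{transport}
|\D_XE(p)|\les|\D_XE(p_\xi)|+|E(p_\xi)|\,I_\xi(p),\qquad I_\xi(p):=\int_0^zF_t(e^{-s\xi}\om)\,ds .
\end{equation}

Under $\xi\mapsto e^{-s\xi}\om$, the uniform measure on the unit ball is pushed to a measure of density $\les s^{-2}$ on a disc of radius $s$. By H\"older's inequality,
\[
\langle I_\xi(p)\rangle\les\int_0^{2\delta}s^{-1/2}\norm{F_t}_{L^4}\,ds\le C_A\delta^{1/2}.
\]
By \eqref{null}, the derivatives of $L$ and $\Lb$ tangent to $\HH$ are bounded by $C$. We apply \eqref{transport} to the transports of $L$ and $\Lb$ and average over $\xi$. This gives
\[
|\D\ell|+|\D\lb|\le C_0+C_A\delta^{1/2},
\]
where $C_0$ depends only on $K_1$. We fix $A:=2C_0$.

Next apply \eqref{transport} to the transports of $T$ and $\pr_i$, with $X$ tangent to $\Si_t$. We find $|\pr P_\xi(p)|\les|\Gamma(p)|+|\Gamma(p_\xi)|+I_\xi(p)$. The right-hand side is bounded by $C_A$ in $L^4(U_t)$, because $\Gamma$ is bounded in $L^4(\Si_t)$ and in $L^4(S_t)$. So \eqref{thin} gives $|P_\xi-I|\le C_A\delta^{1/4}$.

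For $\delta_0$ small, both bounds in \eqref{BA} are thus strictly improved. They hold for very small $\delta$, since $\MM_{t^*}$ is smooth and compact. As $\pr_zu\ge\frac12$ on $\UU_\delta$, this set varies continuously with $\delta$. Hence \eqref{BA} holds for $\delta=\delta_0$. The lemma follows from Step 3 with $\delta_1:=\frac12\delta_0e^{-2\Lambda}$.
\end{proof}

\subsection{The case $m=1$}
Constants still depend only on $K_1$. Put $\tau:=\delta_1/3$, and let $s\le t\le\min(s+\tau,t^*)$. A point of $\Si_t$ outside $\mathcal C_s$ has $t-|x|<3(t-s)\le\delta_1$, so it is covered by Lemma \ref{layer}. On $\mathcal C_s$, Lemma \ref{compare}, \eqref{KRS1} and Lemma \ref{elliptic} give
\[
\norm{\D\R}_{L^2(\mathcal C_s)}\les\NN_1(s)\le C(1+X_1(s)).
\]
Together,
\[
\int_s^{\min(s+\tau,t^*)}X_1^2\,dt\le C\big(1+X_1(s)^2\big).
\]
If $s+\tau<t^*$, there is therefore $s'\in[s+\tau/2,s+\tau]$ with $X_1(s')\le C(1+X_1(s))$. We start at $s=1$ and repeat this at most $2/\tau$ times. The result is
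\begin{equation}\label{L2t}
\int_1^{t^*}X_1^2\,dt\le C .
\end{equation}

By Lemma \ref{elliptic} and Sobolev embedding, $\norm{\D T}_{L^\infty(\Si_t)}+\norm\R_{L^4(\Si_t)}\le C(1+X_1)$. Integrating \eqref{div} over $\MM_t$ with $W=\R$ and $Z=T$ gives
\[
X_1(t)^2\le C+C\int_1^t(1+X_1)(1+X_1^2)\,dt' .
\]
By \eqref{L2t} and Gr\"onwall's lemma, $X_1\le C$. Hence $\NN_1$ and $|\D T|$ are bounded by $C$ as well.

\subsection{The case $m\ge2$}
Assume that $X_{m-1}$ and $\NN_{m-1}$ are bounded, and let constants depend on $m$ and $K_m$. Lemma \ref{elliptic} gives $\norm{\D^i\R}_{L^4}\le C(1+X_{i+1})$ for $i\le m-1$. In each product in \eqref{wave}, at most one factor has order $m-1$. So \eqref{div}, with $W=\D^{m-1}\R$ and $Z=T$, gives
\[
X_m(t)^2\le C+C\int_1^t(1+X_m^2)\,dt' .
\]
Thus $X_m\le C$. By induction, all the quantities in Lemma \ref{elliptic} are bounded by $C(m,K_m)$ for every $m\ge1$.

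\subsection{Time derivatives of the lapse}
It remains to bound $n_j:=(nT)^jn$ and $\D^j\pi$. We assign weights as follows. The tensor $\nabla^in_j$ has weight $i+j$, and $\nabla^ik$ has weight $i+1$. The components of $\D^i\R$, regarded as tensors on $\Si_t$, have weight $i+2$. The factors $g$ and $n^{-1}$ have weight $0$. By \eqref{evol}, both $\nabla$ and $\Lie_{nT}$ map polynomials of weight $q$ in these quantities to polynomials of weight $q+1$. Also, $\Lie_{nT}$ raises the highest index $j$ of an $n_j$ by at most one.

We show by induction on $j\le m+1$ that $\norm{n_j}_{H^{m+2-j}}\le C$. The case $j=0$ is known. Suppose that the claim holds below $j$. Then each factor of weight $q\le m+2$ that does not involve $n_i$, $i\ge j$, is bounded in $H^{m+2-q}$. By \eqref{prod}, so is each product of such factors with total weight $q\le m+3$.

Differentiate the lapse equation $j$ times using \eqref{comm}. This expresses $(\Delta-|k|^2)n_j$ as a polynomial of weight $j+2$ which involves only $n_i$ with $i<j$. Each of its monomials has at least two factors of positive weight, so no factor has weight above $m+2$. Hence $(\Delta-|k|^2)n_j$ is bounded in $H^{m-j}$.

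On $\HH$, the relation $n=e^{-w}\Om^{-1}$ and \eqref{Lw} give
\[
n_1=n\big(nk_{NN}-2Nn-L'\log\Om\big).
\]
We differentiate this repeatedly along $L'$, using
\[
L'n_i=n_{i+1}+nNn_i,\qquad \D_{L'}N=(L'w)(T+N)-\nabla n+nk(N,\cdot).
\]
Give $N$ and $\Om^{-1}$ weight $0$, and $L^i\Om$ weight $i$. Then $n_j|_{S_t}$ is a polynomial of weight $j$ which involves only $n_i$ with $i<j$. By the trace theorem, \eqref{datam} and \eqref{prod}, it is bounded in $H^{m+3/2-j}(\pr B_t)$. Since $|k|^2\ge0$, the energy estimate for the Dirichlet problem bounds $n_j$ in $H^1$. Then \eqref{dir} bounds it in $H^{m+2-j}$, which completes the induction.

The components of $\D T$ are $k$ and $\nabla\log n$. For $j\le m+1$, the components of $\D^j\pi$ are therefore polynomials of weight $j+1\le m+2$ which involve only $n_i$ with $i\le j$. They are thus bounded in $L^2$. This proves Proposition \ref{Phigh}. \qed

\section{Classical local existence and continuation}\label{local}
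In this section we prove Proposition \ref{Pcont}. We use the classical result that smooth compatible spacelike-characteristic data have a unique maximal development, which is smooth up to the initial hypersurfaces \cite{CBG,Re,Luk}.

Let $t^*<2$ be admissible. Applying this result to $\Si_{t^*}$ and $\HH\cap\{v\ge t^*\}$, we see that $\MM$ contains a neighbourhood of $\Si_{t^*}$ in its future. Extend $\g$ smoothly, in any way, across the past boundary of $\MM$. Choose a smooth family of spacelike balls through $\Si_{t^*}$ with boundaries $S_t$, and consider graphs over them that vanish at the boundary.

At $\Si_{t^*}$, the linearisation of the mean curvature is $\Delta-|k|^2$, which is invertible with Dirichlet conditions. As in \cite{CB}, the implicit function theorem and elliptic regularity give a locally unique smooth family of maximal balls with boundaries $S_t$, for $t$ near $t^*$. Its normal speed at $t^*$ solves the lapse equation with the positive boundary value $e^{-w}\Om^{-1}$. So the speed is positive, and the family is a foliation. For $t>t^*$ its leaves lie in $\MM$, and for $t\le t^*$ they are the old leaves, by uniqueness.

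Now let every $t<t^*$ be admissible. By local uniqueness, the corresponding foliations agree. By Proposition \ref{Phigh}, all spatial derivatives of $g$, $k$, $\D^j\R$ and $n_j$ are bounded on $[1,t^*)$. In the coordinates $(t,x)$ we have $\pr_t=nT-y^i\pr_i$. Suppose that $\pr_t^iy$ is bounded with all its spatial derivatives for $i<j$. By \eqref{evol}, the same then holds for $\pr_t^j(g,k,n)$. It also holds for $\pr_t^jy$, as one sees by rescaling \eqref{shift} to the unit ball and differentiating $j$ times in $t$; here we use that $b$ is smooth on all of $\HH$.

By induction, the metric \eqref{mink} extends smoothly to $t=t^*$. The extension is a vacuum development of the data, so it is contained in $\MM$. The gauge conditions and the bound on $\NN_0$ pass to the limit. \qed

\section{Global coordinates on $\Si$ by Cheeger-Gromov theory}\label{initial}
In this section we prove Proposition \ref{Pinit}. We use the convergence theory for manifolds without boundary \cite{An1,AC,Pe} in the following form. A sequence of complete $3$-manifolds whose $W^{1,4}$ harmonic radius is bounded below has a pointed subsequence that converges, together with its harmonic charts, in $C^{1/5}$. If the metrics converge strongly in $W^{1,4}_{loc}$ in these charts, then the harmonic radii converge.

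\begin{lemma}\label{pinch}
Let $(\Si_j,g_j)$ be smooth Riemannian $3$-balls with $r_{vol}(\Si_j,1/2)\ge1/4$, $\vol(\Si_j)\le8\pi$ and
\[
\norm\Ric_{L^2(\Si_j)}+\norm{\tr\Theta-2}_{L^\infty(\pr\Si_j)}+\norm{\widehat\Theta}_{L^4(\pr\Si_j)}\to0 .
\]
Then a subsequence converges to $(B_1,e)$ in $C^{1/5}$.
\end{lemma}

\begin{proof}
\emph{Step 1. The double.} The double of $\Si_j$ carries a Lipschitz metric. Its distributional Ricci tensor is $\Ric$ plus a measure on $\pr\Si_j$ with density $O(|\Theta|)$.

Take a controlled $W^{1,4}$ harmonic chart centred on $\pr\Si_j$. The reflection of the double is an isometry, so it takes the coordinates to harmonic functions, which are bounded in $W^{2,4}\subset C^{1,1/4}$. After a linear change of coordinates, replace $x^1,x^2$ by their even parts and $x^3$ by its odd part. On a ball of comparable radius this gives a controlled harmonic chart in which $\pr\Si_j=\{x^3=0\}$. We use such charts along $\pr\Si_j$.

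In harmonic charts, $\Delta g_{ab}=-2\Ric_{ab}+\pr g*\pr g$ in the sense of distributions. The right-hand side is a function bounded in $L^2$ plus a density bounded in $L^4(\{x^3=0\})$. By the Sobolev and trace theorems, it is bounded in $W^{-7/8,4}$, hence precompact in $W^{-1,4}$. So, in charts of uniform size, the metrics are precompact in $W^{1,4}_{loc}$.

We can now use Anderson's argument \cite{An1}. Suppose that the harmonic radii of the doubles tend to $0$ along a subsequence. Rescale so that their minimum equals $1$, and base the manifolds at a point where it is attained. Under this dilation, $\norm\Ric_{L^2}$, $\norm{\widehat\Theta}_{L^4}$ and $\norm{\tr\Theta}_{L^\infty}$ tend to $0$. A subsequence then converges strongly in $W^{1,4}_{loc}$ to a complete flat manifold. This manifold has cubic volume growth, so it is $\mathbb R^3$, whose harmonic radius is infinite. This is a contradiction.

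Thus the harmonic radii are bounded below, and by the volume bound the diameters are bounded above. We pass to a convergent subsequence and keep one half of each double. Then $\Si_j$ converges to a ball $(\Si_\infty,g_\infty)$, in $C^{1/5}$ globally and strongly in $W^{1,4}$ in each chart.

\emph{Step 2. The limit.} The interior of $\Si_\infty$ is flat and simply connected, so it has an isometric immersion $\iota$ into $\mathbb R^3$. Since $\nabla^2\iota=0$, this map is $W^{2,4}$ up to the boundary. Let $Y$ be the gradient of a component $\iota^a$.

In a boundary chart, the fields $N_j:=-\nabla x^3/|\nabla x^3|$ of the metrics $g_j$ converge in $W^{1,4}$ to the corresponding field $N$ of $g_\infty$. Put $\lambda_j:=g_j(N_j,\nabla^{g_j}Y)$. As $Y$ is parallel for $g_\infty$, the $1$-forms $\lambda_j$ tend to $0$ in $L^4$. Moreover
\[
d\lambda_j=\nabla^{g_j}N_j\wedge\nabla^{g_j}Y+\mathrm{Riem}(g_j)*N_j*Y\to0\quad\text{in }L^2 .
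\]
By Stokes' theorem, the tangential traces of $\lambda_j$ tend to $0$ as distributions. On the boundary,
\[
d\big(g_j(N_j,Y)\big)=\Theta_j(Y^\top,\cdot)+\lambda_j .
\]
In the limit this says that $d(N\iota^a)=d\iota^a$ on $\pr\Si_\infty$. So $N\iota-\iota$ is constant there, and after a translation $\iota$ maps $\pr\Si_\infty$ into the unit sphere. Since $|\iota|^2$ is subharmonic, $\iota$ maps the interior into the open unit ball. Hence $\iota$ is a covering of $B_1$, and so an isometry onto $B_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pinit}]
On $S_1$ we have $w=0$ and $\Theta=\frac12(\chi-\chib)$. So every sequence of data with $\eps\to0$ satisfies the hypotheses of Lemma \ref{pinch}. Along a subsequence, identify $\Si_j$ with $B_1$ so that $g_j\to e$ in $C^{1/5}$.

By Schauder theory for the Beltrami equation, there are conformal maps $\pr\Si_j\to\mathbb S^2$ that converge to the identity in $C^{1,1/6}$. Their centres of mass tend to $0$. At the identity, the centre of mass has surjective derivative with respect to M\"obius transformations. So we can make it vanish by composing with M\"obius transformations that tend to the identity. By Schauder theory for operators in divergence form, the harmonic extensions $x$ converge to the identity in $C^1(B_1)$. For large $j$ they are therefore diffeomorphisms onto $B_1$, and $h\to0$ uniformly in these charts.

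Since the sequence was arbitrary, for small $\eps$ there is $\psi_1$ such that $c(1)=0$, $x$ is a diffeomorphism, and $\norm h_{L^\infty}$ is as small as we wish. The first line of \eqref{system} then holds. We have $\norm{\tr\Theta-2}_{H^1(\pr B_1)}\les\eps$ and $\norm{\pr h}_{L^4}^2\les\norm h_{L^\infty}\norm h_{H^2}$. So Lemma \ref{linear} gives
\[
\norm h_{H^2}\les\eps+\norm h_{L^\infty}\norm h_{H^2},
\]
and hence $\norm h_{H^2}\les\eps$. The assumed covariant bounds on $k$ now give $\norm k_{H^1}\les\eps$. Finally, \eqref{constr} gives $\norm\R_{L^2(\Si)}\les\eps$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{An1} M. T. Anderson, \emph{Convergence and rigidity of manifolds under Ricci curvature bounds}, Invent. Math. 102 (1990).
\bibitem{An2} M. T. Anderson, \emph{On boundary value problems for Einstein metrics}, Geom. Topol. 12 (2008).
\bibitem{AC} M. T. Anderson and J. Cheeger, \emph{$C^\alpha$-compactness for manifolds with Ricci curvature and injectivity radius bounded below}, J. Differential Geom. 35 (1992).
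\bibitem{CB} Y. Choquet-Bruhat, \emph{Maximal submanifolds and submanifolds with constant mean extrinsic curvature of a Lorentzian manifold}, Ann. Scuola Norm. Sup. Pisa 3 (1976).
\bibitem{CBG} Y. Choquet-Bruhat and R. Geroch, \emph{Global aspects of the Cauchy problem in general relativity}, Comm. Math. Phys. 14 (1969).
\bibitem{Chr} D. Christodoulou, \emph{The instability of naked singularities in the gravitational collapse of a scalar field}, Ann. of Math. 149 (1999).
\bibitem{CK} D. Christodoulou and S. Klainerman, \emph{The global nonlinear stability of the Minkowski space}, Princeton University Press, 1993.
\bibitem{CM} M. Costabel and A. McIntosh, \emph{On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains}, Math. Z. 265 (2010).
\bibitem{CzExt} S. Czimek, \emph{An extension procedure for the constraint equations}, Ann. PDE 4 (2018); arXiv:1609.08814.
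\bibitem{CzBdy} S. Czimek, \emph{Boundary harmonic coordinates on manifolds with boundary in low regularity}, Comm. Math. Phys. 371 (2019); arXiv:1708.01667.
\bibitem{CzLoc} S. Czimek, \emph{The localised bounded $L^2$-curvature theorem}, Comm. Math. Phys. 372 (2019); arXiv:1807.08306.
\bibitem{CG} S. Czimek and O. Graf, \emph{The spacelike-characteristic Cauchy problem of general relativity in low regularity}, Ann. PDE 8 (2022); arXiv:1909.07355.
\bibitem{ES} C. J. Earle and A. Schatz, \emph{Teichm\"uller theory for surfaces with boundary}, J. Differential Geom. 4 (1970).
\bibitem{Gr1} O. Graf, \emph{Global nonlinear stability of Minkowski space for spacelike-characteristic initial data}, arXiv:2010.12434.
\bibitem{Gr2} O. Graf, \emph{Stability of the Euclidean $3$-ball under $L^2$-curvature pinching}, arXiv:2502.03823.
\bibitem{KRS} S. Klainerman, I. Rodnianski and J. Szeftel, \emph{The bounded $L^2$ curvature conjecture}, Invent. Math. 202 (2015); arXiv:1204.1767.
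\bibitem{KRSo} S. Klainerman, I. Rodnianski and J. Szeftel, \emph{Overview of the proof of the bounded $L^2$ curvature conjecture}, arXiv:1204.1772.
\bibitem{Luk} J. Luk, \emph{On the local existence for the characteristic initial value problem in general relativity}, Int. Math. Res. Not. (2012).
\bibitem{Pe} P. Petersen, \emph{Convergence theorems in Riemannian geometry}, in Comparison Geometry, MSRI Publ. 30, 1997.
\bibitem{Re} A. D. Rendall, \emph{Reduction of the characteristic initial value problem to the Cauchy problem and its applications to the Einstein equations}, Proc. Roy. Soc. London A 427 (1990).
\bibitem{Sz} J. Szeftel, \emph{Parametrix for wave equations on a rough background III: space-time regularity of the phase}, Ast\'erisque 401 (2018); arXiv:1204.1770.
\bibitem{TT} T. Tao and G. Tian, \emph{A singularity removal theorem for Yang-Mills fields in higher dimensions}, J. Amer. Math. Soc. 17 (2004).
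\end{thebibliography}

\end{document}
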